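# A short proof of the logarithmic criterion for holomorphic first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reis and Scárdua proved that a non-dicritical germ of holomorphic foliation of the plane has a holomorphic first integral exactly when, at each separatrix, the leaves meet some transverse sector sub-logarithmically often. They also proved that one separatrix suffices for generalized curves, and they computed the optimal counts. We give a short proof of the whole theorem. In a logarithmic coordinate, one pigeonhole argument identifies a group of leaf-preserving germs with a subgroup of $\mathbb Q$. Crossing a corner of the resolution only rescales this subgroup. A single element of the group then gives both the first integral and the counting formula.

## 1. Introduction

Let $\mathcal F$ be a germ of holomorphic foliation at $0\in\mathbb C^2$, defined by a $1$-form $\omega$ with an isolated zero. Write $\mathcal F_U$ for its representative on a connected open neighbourhood $U$ of $0$. A *first integral* is a holomorphic germ $H$ with $dH\wedge\omega=0$. A *separatrix* is an irreducible germ $\Gamma$ of invariant curve. The representative $\mathcal F_U$ is *adapted* to $\Gamma$ if $(\Gamma\cap U)\setminus\{0\}$ is a single leaf, as it is for every small ball $U$.

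Let $\mathcal F_U$ be adapted to $\Gamma$. Take a disc in $U$ transverse to the foliation, with a coordinate $z$ centred at a point of $\Gamma\setminus\{0\}$. A *sector transverse to $\Gamma$*, of opening $\vartheta\in(0,2\pi]$, is a subset
$$S=\{0<|z|<r,\ \ \arg z\in(\theta,\theta+\vartheta)+2\pi\mathbb Z\}$$
of such a disc. Put
$$\nu(S,\rho)=\sup_L\#\bigl(L\cap S\cap\{|z|>\rho\}\bigr),\qquad \nu(S)=\sup_L\#(L\cap S),$$
where $L$ ranges over the leaves of $\mathcal F_U$. Call $S$ *sub-logarithmic* if
$$\liminf_{\rho\to0}\frac{\nu(S,\rho)}{\log(1/\rho)}=0 .$$
Let $N_\Gamma(\vartheta)$ be the infimum of $\nu(S)$ over all adapted representatives and all sectors of opening $\vartheta$ transverse to $\Gamma$.

The germ is *non-dicritical* if the exceptional divisor of its reduction of singularities is invariant. It is a *generalized curve* if the reduction has no saddle-node.

**Theorem (Reis–Scárdua [RS]).** *Let $\mathcal F$ be non-dicritical.*

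**(a)** *$\mathcal F$ has a non-constant first integral if and only if every separatrix has a sub-logarithmic transverse sector in some adapted representative.*

**(b)** *If $\mathcal F$ is a generalized curve, it suffices that one separatrix have such a sector.*

**(c)** *If $\mathcal F$ has a non-constant first integral, then for every separatrix $\Gamma$ and every $\vartheta\in(0,2\pi]$,*
$$N_\Gamma(\vartheta)=\lceil m_\Gamma\vartheta/2\pi\rceil .$$
*Here $m_\Gamma$ is the least order along $\Gamma$ of $H-H(0)$, for $H$ a non-constant first integral.*

### Previous work

Mattei and Moussu [MM] proved that a non-constant first integral exists if and only if, in some representative, the leaves are closed off the origin and only finitely many accumulate there. Moussu [Mo] gave a simpler proof, and León and Scárdua [LS] extended the result to certain normal surface germs. These results assume closed leaves, which the hypothesis above does not directly provide. A sectorial criterion based on asymptotic expansions was studied in [Re]; see also the correction discussed in [RS].

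The only proof of the Theorem that I know of is in [RS, §§2–4]. It has five parts.

1. Leaf-preserving germs on a transversal are shown to be periodic. This is done by cases on the multiplier, using Koenigs' theorem, equidistribution and Dirichlet approximation.
2. Sectors and their counts are transported along the divisor and through its corners, using the linearization and connected-fibre theorems of [MM].
3. The first integral is built by induction on the number of blow-ups, using the gluing lemma of [MM].
4. Saddle-nodes are excluded by adapting an index argument of Toma [To].
5. Part (c) is deduced using the factorization and connected-fibre theorems of [MM].

### What is new

The contribution of this note is the proof. The *virtual holonomy group* [CLS] used in [RS] consists of the leaf-preserving germs in $\mathrm{Diff}(\mathbb C,0)$. It cannot in general be carried through a corner, because the corner map $z\mapsto z^{q/p}$ is ramified. This is why the counts have to be transported there.

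We use instead a group of germs on the Riemann surface of $\log z$. The corner map simply conjugates such groups, and the hypothesis becomes an algebraic property invariant under conjugation. As a result:

- One pigeonhole argument treats all multipliers at once.
- No sector or count is transported, and there is no induction on blow-ups.
- The first integral is given on one transversal by an explicit product, and is then continued analytically.
- The element that defines this product also proves (c).

None of the auxiliary theorems named in items 1, 2, 3 and 5 is assumed. We keep Toma's argument, in a shorter form, and we prove the one easy case of linearization that we need.

Several of the tools are standard. Logarithmic charts for corner maps come from the theory of Dulac germs [Il, PRT]. Holonomy is carried through corners in [CSc, Pa]. The averaging arguments go back to H. Cartan and Bochner.

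### Classical facts used

Besides elementary complex analysis and the definition of holonomy, we use three facts, all of which are also used in [RS]. A singular point is *reduced* if a local generating vector field has either two nonzero eigenvalues with ratio not in $\mathbb Q_{>0}$ (*non-degenerate*), or exactly one nonzero eigenvalue (*saddle-node*).

**(F1) Reduction** [Se]. There is a finite composition of point blow-ups $\pi$ after which all singular points are reduced. We blow up at least once. Then $D=\pi^{-1}(0)$ is a normal crossing tree of smooth rational curves, with negative definite intersection matrix.

**(F2) Reduced points** [MM, Ch. II and Appendice II], [Br, Ch. 1]. A reduced point has at most two separatrices. They are smooth and tangent to distinct eigendirections, and every eigendirection with nonzero eigenvalue has one. We call a separatrix *strong* if its tangent eigenvalue is nonzero; in particular, both separatrices of a non-degenerate point are strong. Given a strong separatrix, there are coordinates in which it is $\{y=0\}$ and the foliation is generated by
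$$x\,\partial_x+y\,b(x,y)\,\partial_y\qquad\text{or}\qquad \bigl(x+yA(x,y)\bigr)\partial_x+y^k\partial_y\quad(k\ge2),$$
in the non-degenerate and saddle-node cases respectively.

**(F3) Index formula** [CS]. For a smooth compact invariant curve $E$, the Camacho–Sad indices $\mathrm{CS}(E,s)$ at the singular points $s\in E$ add up to $E\cdot E$. If the eigenvalue tangent to $E$ at $s$ is nonzero, then $\mathrm{CS}(E,s)$ is the other eigenvalue divided by the tangent one.

## 2. Translation numbers

Write $\mathbf e(w)=\exp(2\pi i w)$. We consider holomorphic functions on half-planes $\operatorname{Im}w>R$, and identify two of them if they agree for $\operatorname{Im}w$ large. Let $\mathcal A$ be the set of such germs of the form
$$\varphi(w)=aw+c+\eta(w),\qquad a>0,\quad c\in\mathbb C,\quad \eta(w)=O(e^{-\varepsilon\operatorname{Im}w})\ \text{ for some }\varepsilon>0,$$
where the estimate is uniform in $\operatorname{Re}w$. We call $a$ the *slope*.

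The set $\mathcal A$ is a group under composition. Closure is clear. To invert $\varphi$, note that $\eta'\to0$ by Cauchy's estimate. So for $\operatorname{Im}u$ large, $w\mapsto(u-c-\eta(w))/a$ is a contraction of a fixed closed half-plane. Its fixed point, as a function of $u$, belongs to $\mathcal A$ and inverts $\varphi$.

Let $\mathcal T\subset\mathcal A$ be the subgroup of slope $1$. On it, the *translation number* $\tau(g)=c$ is a homomorphism to $\mathbb C$, and
$$\tau(\varphi g\varphi^{-1})=a\,\tau(g)\qquad\text{if }\varphi\in\mathcal A\text{ has slope }a. \tag{1}$$
Put $t(w)=w+1$. Every $\gamma\in\mathrm{Diff}(\mathbb C,0)$ has a *lift* $g\in\mathcal T$, meaning that $\mathbf e\circ g=\gamma\circ\mathbf e$. It satisfies $\mathbf e(\tau(g))=\gamma'(0)$.

Let $\sim$ be an equivalence relation on a neighbourhood of $0\in\mathbb C$. Define the counts $\nu$ as before, with classes in place of leaves. Consider the groups
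$$G=\{g\in\mathcal T:\ \mathbf e(g(w))\sim\mathbf e(w)\text{ for }\operatorname{Im}w\text{ large}\},\qquad \Lambda=\tau(G).$$
Since $t\in G$, we have $\mathbb Z\subset\Lambda$.

**Definition.** The relation is *tame* if $\tau$ is injective on $G$ and $\Lambda\subset\mathbb Q$.

In a tame relation, $\tau(g)=k/n$ implies $g^n=t^k$. Applying this to lifts gives:
$$\text{if $\sim$ is tame, every }\gamma\in\mathrm{Diff}(\mathbb C,0)\text{ with }\gamma(z)\sim z\text{ near }0\text{ has finite order.} \tag{2}$$

**Lemma 1.** *If some sector $S$ is sub-logarithmic, then $\sim$ is tame.*

*Proof.* Let $g\in G$ and $c=\tau(g)$. We claim that some positive power of $g$ is a power of $t$. Suppose not. Then the germs $\mathbf e\circ g^j$, $j\ge0$, are pairwise distinct, since $\mathbf e\circ g^j=\mathbf e\circ g^i$ forces $g^j=t^kg^i$ for some integer $k$.

Choose $\alpha\in\mathbb R$ and an integer $N\ge1$ such that $\mathbf e(w)\in S$ whenever $|\operatorname{Re}w-\alpha|<2/N$ and $\operatorname{Im}w$ is large. Write $|g(w)-w-c|\le Ce^{-\varepsilon\operatorname{Im}w}$, and put $K=|c|+2$. For every large integer $n$,
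$$|g^j(w)-w-jc|\le jCe^{-\varepsilon n}<1/N\qquad(0\le j<n,\ \ \operatorname{Im}w>Kn). \tag{3}$$
This follows by induction on $j$, because the estimate keeps $g^j(w)$ in the half-plane $\operatorname{Im}>n$. For the same reason, all the points $\mathbf e(g^j(w))$ lie in one class.

By the pigeonhole principle, there are $\beta\in\mathbb R$ and at least $n/N$ indices $0\le j<n$ with $\operatorname{Re}(jc)\in[\beta,\beta+1/N]+\mathbb Z$. Choose $w$ in the rectangle
$$\alpha-\beta-1/N<\operatorname{Re}w<\alpha-\beta,\qquad Kn<\operatorname{Im}w<Kn+1,$$
avoiding the countably many points at which two of the functions $\mathbf e\circ g^j$, $j<n$, agree. By (3), the selected indices give distinct points $\mathbf e(g^j(w))$ of $S$, with $\operatorname{Im}g^j(w)<2Kn$. Hence
$$\nu(S,e^{-4\pi Kn})\ge n/N\qquad\text{for all large }n.$$
As $\nu(S,\rho)$ is monotone in $\rho$, this contradicts the hypothesis and proves the claim.

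Thus $g^n=t^k$ for some $n\ge1$ and $k\in\mathbb Z$, and $\tau(g)=k/n\in\mathbb Q$. If $\tau(g)=0$, then $g^n=\mathrm{id}$. The average $h=\frac1n\sum_{j=0}^{n-1}g^j$ then lies in the group $\mathcal T$ and satisfies $h\circ g=h$, so $g=\mathrm{id}$. ∎

The next lemma does not assume tameness.

**Lemma 2.** *If $m\ge1$ is an integer and $1/m\in\Lambda$, then every sector $S$ of opening $\vartheta$ has $\nu(S)\ge\lceil m\vartheta/2\pi\rceil$.*

*Proof.* Take $T\in G$ with $\tau(T)=1/m$, and put $k=\lceil m\vartheta/2\pi\rceil$. Since $2\pi(k-1)/m<\vartheta$, there is $\alpha\in\mathbb R$ such that the $k$ angles $2\pi(\alpha+j/m)$, $0\le j<k$, lie in the open interval of arguments of $S$. As $y\to+\infty$, the equivalent points $\mathbf e(T^j(\alpha+iy))$ tend to $0$ along these $k$ distinct directions. So they are eventually distinct points of $S$. ∎

## 3. Crossing a singular point

Consider a singular holomorphic foliation on a surface. A *transversal* is a germ of parametrized disc $\sigma$, centred at a regular point and transverse to the foliation. It carries the relation "$\sigma(z)$ and $\sigma(z')$ lie on one leaf", and hence groups $G_\sigma$ and $\Lambda_\sigma$.

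A *transfer* from $\sigma$ to $\sigma'$ is a germ $\varphi\in\mathcal A$ such that $\sigma(\mathbf e(w))$ and $\sigma'(\mathbf e(\varphi(w)))$ lie on one leaf for $\operatorname{Im}w$ large. If $\varphi$ has slope $a$, then the definitions and (1) give
$$G_{\sigma'}=\varphi\,G_\sigma\,\varphi^{-1},\qquad \Lambda_{\sigma'}=a\Lambda_\sigma. \tag{4}$$
So transfers of rational slope preserve tameness.

The lift of the holonomy along a path in a leaf is a transfer of slope $1$. Therefore tameness and the group $\Lambda_\sigma$ depend only on the leaf through $\sigma(0)$. We may thus speak of the tameness of an irreducible invariant curve $E$, and of its group $\Lambda_E$.

**Lemma 3.** *Let $E$ be a tame strong separatrix of a reduced singular point. There are coordinates $(x,y)$, defined near the closed unit bidisc, in which $E=\{y=0\}$ and the foliation is $p\,y\,dx+q\,x\,dy=0$, with $p,q\ge1$ coprime. The map $w\mapsto qw/p$ is a transfer from $\sigma(z)=(1,z)$ to $\sigma'(z)=(z,1)$. In particular, $E'=\{x=0\}$ is tame and $\Lambda_{E'}=(q/p)\Lambda_E$.*

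*Proof.* By (2), the holonomy of $E$ around the singular point has finite order $n$. Use the coordinates of (F2). At a saddle-node, the leaves over a small circle $|x|=r$ satisfy $dy/dx=y^k/x+O(y^{k+1})$. The holonomy is then $y+2\pi i\,y^k+O(y^{k+1})$, which has infinite order. So the point is non-degenerate, with generator $X=x\partial_x+y\,b(x,y)\partial_y$.

Let $\Phi_\theta$ be the flow of $X$ at time $i\theta$. For $\theta$ in a bounded real interval, it is defined on a fixed small bidisc. It multiplies $x$ by $e^{i\theta}$, so $\Phi_{2\pi}$ induces the holonomy of $E$ on each disc $\{x=x_0\}$, $x_0\ne0$. Hence $\Phi_{2\pi n}=\mathrm{id}$ by the identity theorem.

The linear part of $\Phi_\theta$ is $R_\theta=\operatorname{diag}(e^{i\theta},e^{i\theta b(0)})$, so $b(0)$ is rational. Since the point is reduced, $b(0)=-p/q<0$. The average
$$\Psi=\frac1{2\pi n}\int_0^{2\pi n}R_{-\theta}\circ\Phi_\theta\,d\theta$$
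is tangent to the identity, preserves the axes, and satisfies $\Psi\circ\Phi_\theta=R_\theta\circ\Psi$. In the coordinates given by $\Psi$ we therefore have $X=x\partial_x-(p/q)\,y\partial_y$. Rescale them so that the chart contains the closed unit bidisc.

For $\operatorname{Im}w>0$, the path
$$u\longmapsto\bigl(\mathbf e(uqw/p),\ \mathbf e((1-u)w)\bigr),\qquad 0\le u\le1,$$
stays in this bidisc and keeps $x^py^q$ constant and nonzero. It therefore joins $(1,\mathbf e(w))$ to $(\mathbf e(qw/p),1)$ within a leaf. The last assertion follows from (4). ∎

## 4. Proof of the Theorem

Fix a reduction $\pi$ as in (F1). Let $Z$ be the union of $D$ and the strict transforms of the separatrices of $\mathcal F$. Since $D$ is invariant, each strict transform meets $D$ at a singular point. By (F2), we may represent it by a small disc transverse to $D$. Conversely, a separatrix of a singular point on $D$ either lies in $D$ or projects to a separatrix of $\mathcal F$.

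Thus $Z$ is a finite tree of invariant spheres and discs. Its crossings are singular points, and its branches at each singular point are exactly the separatrices of that point. For a component $E$ of $Z$, let $E^\circ$ be $E$ minus the singular points.

Each representative $\mathcal F_U$ lifts to a foliation on $\pi^{-1}(U)$, to which we apply Section 3. Off $D$, its leaves are those of $\mathcal F_U$. Shrinking $U$ can only shrink the groups $G_\sigma$. So it preserves the tameness of a component $E$, and can only shrink $\Lambda_E$.

In Steps 1–3, assume the sector hypothesis of (a) or the hypotheses of (b). By Lemma 1, for every sufficiently small $U$, all the discs of $Z$ are tame in case (a), and at least one is tame in case (b). Fix any such $U$.

### Step 1. Every component of $Z$ is tame

In case (b), both branches at each crossing are strong. So Lemma 3 spreads tameness over the connected curve $Z$.

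In case (a), we use the index argument of [To, RS]. Suppose that some components are not tame, and call them *wild*. They all lie in $D$.

Let $E$ be wild, and let $s\in E$ be a singular point with $\mathrm{CS}(E,s)\neq0$. The eigenvalue transverse to $E$ is nonzero: otherwise the tangent one would be nonzero, and the index would vanish by (F3). So there is a second component $E'$ through $s$, and it is strong there. It is wild, since otherwise Lemma 3 would make $E$ tame. In this situation, draw an arrow $E\to E'$ and put $c_{EE'}=\mathrm{CS}(E,s)$.

Let $B$ be a minimal non-empty set of wild components that is closed under following arrows. By minimality, each member of $B$ can be reached from every other along arrows. Since $Z$ is a tree, $B$ is a subtree, and any two adjacent members $E,E'$ of $B$ are joined by arrows in both directions. Both eigenvalues at their crossing are then nonzero, so $c_{EE'}c_{E'E}=1$ by (F3).

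Starting from a root of $B$, we can therefore choose $v_E\in\mathbb C^*$ such that $v_{E'}=-c_{EE'}v_E$ for all adjacent $E,E'\in B$. For each $E\in B$, the index formula gives
$$E\cdot\sum_{E'\in B}v_{E'}E'=v_E\Bigl(E\cdot E-\sum_{E\to E'}c_{EE'}\Bigr)=0 .$$
This is impossible, because the intersection matrix of $B$ is negative definite and hence invertible.

### Step 2. A distinguished element on each transversal

Every singular point has a strong separatrix, which is now known to be tame. So every singular point is a crossing of two components $E=\{y=0\}$ and $E'=\{x=0\}$ as in Lemma 3. Since $Z$ is a tree, there is a unique family of positive integers $(\mu_E)$, with greatest common divisor $1$, such that
$$\mu_{E'}/\mu_E=p/q\qquad\text{at every crossing.}$$
This family depends only on the eigenvalue ratios, and not on $U$.

By Lemma 3, the group $\mu_E\Lambda_E$ is the same for all $E$. It contains every $\mu_E$, and hence contains $1$. Therefore
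$$1/\mu_E\in\Lambda_E\qquad\text{for every component }E. \tag{5}$$
By tameness, each transversal $\sigma$ centred on $E^\circ$ has a unique element $T_\sigma\in G_\sigma$ with $\tau(T_\sigma)=1/\mu_E$. Every element of $G_\sigma$ with translation number in $\mu_E^{-1}\mathbb Z$ is a power of $T_\sigma$. In particular, $T_\sigma^{\mu_E}=t$.

By (1) and uniqueness, the holonomy transfers and the transfers of Lemma 3 conjugate $T_\sigma$ to $T_{\sigma'}$.

### Step 3. The first integral

Call a holomorphic germ $f(z)$, on a transversal $\sigma$ centred on $E^\circ$, *admissible* if it vanishes to order exactly $\mu_E$ and $f\circ\mathbf e$ is $T_\sigma$-invariant.

On one chosen transversal, define
$$f(\mathbf e(w))=\prod_{j=0}^{\mu_E-1}\mathbf e\bigl(T_\sigma^{\,j}(w)\bigr).$$
Since $T_\sigma^{\mu_E}=t$, the product is invariant under $T_\sigma$, and hence under $t$. So it does define a holomorphic function of $z=\mathbf e(w)$ on a punctured disc. This function is asymptotic to a nonzero constant times $z^{\mu_E}$, so it extends to an admissible germ. We continue it along $Z$ by two moves.

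*Along a component.* Since $E$ is a sphere or a disc, $\pi_1(E^\circ)$ is generated by loops around the crossings. The holonomy of such a loop has multiplier $\mathbf e(-p/q)=\mathbf e(-\mu_{E'}/\mu_E)$. Its lifts lie in $G_\sigma$ and have translation numbers in $\mu_E^{-1}\mathbb Z$, so they are powers of $T_\sigma$. An admissible germ is therefore invariant under the holonomy group of $E^\circ$, and extends through flow boxes to a first integral along $E^\circ$. By Step 2, its restriction to every transversal centred on $E^\circ$ is admissible.

*Through a crossing.* In the chart of Lemma 3, let $f$ be this restriction to $\sigma(z)=(1,z)$. It is invariant under the holonomy $z\mapsto\mathbf e(-p/q)z$, so $f(z)=\psi(z^q)$ with $\psi$ holomorphic. The first integral $\psi(x^py^q)$ agrees with the previous one near $(1,0)$, and hence along the punctured unit disc of $E$. It thus extends the previous one through the crossing.

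Its restriction to $\sigma'(z)=(z,1)$ is $f_1(z)=\psi(z^p)$. This germ has order $p\mu_E/q=\mu_{E'}$ and satisfies
$$f_1(\mathbf e(qw/p))=f(\mathbf e(w)).$$
By Step 2, $f_1$ is admissible, so we can continue along $E'$.

Since $Z$ is a tree, these moves reach each component and each crossing exactly once. We obtain a single-valued holomorphic first integral along $Z$, and in particular on a neighbourhood of the compact set $D$. It descends to a punctured neighbourhood of $0\in\mathbb C^2$, and extends across $0$ by Hartogs' theorem.

The resulting first integral $F$ vanishes to order exactly $\mu_{\widetilde\Gamma}$ along each separatrix $\Gamma$, where $\widetilde\Gamma$ denotes the strict transform. This proves (b) and the "if" part of (a).

### Step 4. The converse and the counting formula

Let $H$ be any non-constant first integral, normalized by $H(0)=0$. Let $\Gamma$ be a separatrix. Then $H$ vanishes along $\Gamma$, to some order $d\ge1$.

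Take an adapted representative on which $H$ is defined, and a disc transverse to $\Gamma$ with a coordinate in which $H=z^d$. The points of one leaf on this disc have the same modulus, and their arguments differ by multiples of $2\pi/d$. So small sectors $S$ of opening $\vartheta$ satisfy
$$\nu(S)\le\lceil d\vartheta/2\pi\rceil .$$
In particular, they are sub-logarithmic. This completes (a).

Steps 1–3 now apply. Put $\mu=\mu_{\widetilde\Gamma}$. By (5), we have $1/\mu\in\Lambda_{\widetilde\Gamma}$ for every sufficiently small $U$. The same then holds for every $U$, because $\Lambda_{\widetilde\Gamma}$ grows with $U$. In an adapted representative, all transversals to $\Gamma$ are centred on one leaf, so Lemma 2 applies to every sector transverse to $\Gamma$. Hence
$$\lceil\mu\vartheta/2\pi\rceil\ \le\ N_\Gamma(\vartheta)\ \le\ \lceil d\vartheta/2\pi\rceil .$$
Taking $\vartheta=2\pi$ shows that $d\ge\mu$ for every $H$. For $H=F$ we have $d=\mu$. So $m_\Gamma=\mu$, and the two bounds coincide for $H=F$. This proves (c). ∎

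## 5. The one-variable theorem

Lemmas 1 and 2 also give the one-variable theorem of [RS]. For an equivalence relation near $0\in\mathbb C$, let $\mathrm{Inv}$ be the group of germs $\gamma\in\mathrm{Diff}(\mathbb C,0)$ with $\gamma(z)\sim z$ near $0$.

**Corollary.** *If a sector $S$ of opening $\vartheta$ is sub-logarithmic, then $\mathrm{Inv}$ is isomorphic to a group of roots of unity, so its finitely generated subgroups are finite cyclic. If $\nu(S)\le N$, then $\mathrm{Inv}$ is cyclic of order at most $2\pi N/\vartheta$.*

*Proof.* The relation is tame by Lemma 1. An element of $\mathrm{Inv}$ with multiplier $1$ has a lift with $\tau=0$, and is therefore the identity. So $\gamma\mapsto\gamma'(0)$ embeds $\mathrm{Inv}$ in $\mathbf e(\Lambda)$, where $\Lambda\subset\mathbb Q$.

Suppose that $\nu(S)\le N$. If a reduced fraction $k/m$ lies in $\Lambda$, then so does $1/m$, and Lemma 2 gives $m\le2\pi N/\vartheta$. Hence $\Lambda=\frac1m\mathbb Z$ for some such $m$. ∎

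As observed in [RS], both statements are sharp. The relation $z\sim2^kz$, $k\in\mathbb Z$, has logarithmic counts and is preserved by $z/2$. The relation $z_1^m=z_2^m$, with $m=\lfloor2\pi N/\vartheta\rfloor$, attains the bound on the order.
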